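\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\del}{\partial}
\newcommand{\bX}{{\partial X}}
\newcommand{\cinf}{C^\infty}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\tnu}{{\tilde\nu}}

\begin{document}

\title[Conformally compact scattering]{Scattering on conformally compact manifolds without a resolvent parametrix}
\author{Claude}
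\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Suppose $X$ is a compact connected manifold with boundary, of dimension $n+1$. Fix a smooth metric $\bar g$ on $X$ and a defining function $x$ for $\bX$, and give the interior $X^\circ$ the \textit{conformally compact} metric
$$
g=\bar g/x^2 .
$$
The sectional curvatures of $g$ tend to $-\alpha(y)^2$ at $y\in\bX$, where $\alpha$ is the boundary value of $|dx|_{\bar g}$. We write $\alpha_0$ and $\alpha_1$ for the minimum and maximum of $\alpha$, and $\Delta\ge0$ for the Laplacian of $g$. The subject starts from two results of Mazzeo.

\begin{theorem}\label{mazzeo}\cite{Ma88,Ma91}
\begin{enumerate}
\item[(a)] $\Delta$ has essential spectrum $[\alpha_0^2n^2/4,\infty)$.
\item[(b)] If a solution of $(\Delta-\lambda)u=0$ on $X^\circ$ vanishes to infinite order, with all derivatives, along a nonempty open subset of $\bX$, then $u=0$.
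\end{enumerate}
\end{theorem}

Set $\lambda=\alpha_0^2\zeta(n-\zeta)$, and $R_\zeta=(\Delta-\lambda)^{-1}$ for $\re\zeta>n/2$. The indicial roots of $\Delta-\lambda$ are $\sigma$ and $n-\sigma$, where
$$
\sigma=\frac n2+\nu,\qquad \nu(y)^2=\frac{n^2}4-\frac\lambda{\alpha(y)^2}.
$$
We take $\re\nu>0$ for $\re\zeta>n/2$, and extend $\nu$ by continuity to the critical line $\re\zeta=n/2$. On that line $\nu$ is imaginary and nonzero precisely on the \textit{scattering set}
$$
W_\lambda=\{\alpha^2<4\lambda/n^2\}\subset\bX .
$$
It may fail to be smooth where it vanishes.

The gradient lines of $x$ give product coordinates $(x,y)$ near $\bX$. Call $u$ \textit{outgoing} if $(x\del_x-\sigma)u\in x^\epsilon L^2(dg)$ near $\bX$ for some $\epsilon>0$. We write $\calA_\sigma$ for the functions with an expansion in the terms $x^{\sigma+k}(\log x)^l$, $0\le l\le k$ (see \S\ref{indsec}), and $\dot\cinf(X)$ for the smooth functions vanishing to infinite order at $\bX$. Borthwick discovered that scattering takes place on $W_\lambda$ only. His scattering theorem, which comprises Theorem 6.7, Proposition 7.1 and Theorem 7.2 of \cite{B}, may be stated as follows.

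\begin{theorem}\label{main}\cite{B}
Let $\re\zeta=n/2$ and $\zeta\ne n/2$.
\begin{enumerate}
\item[(a)] Let $F\in\dot\cinf(X)$. As $\zeta'\to\zeta$ with $\re\zeta'>n/2$, $R_{\zeta'}F$ converges in $x^{-\delta}L^2$ for every $\delta>0$. The limit $R_\zeta F$ is the only outgoing solution of $(\Delta-\lambda)u=F$. It lies in $\calA_\sigma$ over $\{\alpha^2\ne4\lambda/n^2\}$.
\item[(b)] For $f\in\cinf(\bX)$ there is exactly one solution $u=E_\zeta f$ of $(\Delta-\lambda)u=0$ such that $u-1_{W_\lambda}x^{n-\sigma}f$ is outgoing. Over $W_\lambda$ it lies in $\calA_{n-\sigma}+\calA_\sigma$, with leading terms
$$
u\sim x^{n-\sigma}f+x^\sigma S_\zeta f,\qquad S_\zeta f\in\cinf(W_\lambda).
$$
Over $\{\alpha^2>4\lambda/n^2\}$ it lies in $\calA_\sigma$, and so it is square integrable near each point of that set.
\item[(c)] The scattering matrix $S_\zeta$ is a pseudodifferential operator on $W_\lambda$, with principal symbol
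\begin{equation}\label{symbol}
2^{n-2\sigma}\frac{\Gamma(\frac n2-\sigma)}{\Gamma(\sigma-\frac n2)}\,|\xi|_{h_0}^{2\sigma-n},
\qquad h_0=\alpha^2\bar g|_{\bX}.
\end{equation}
The Poisson kernel on $W_\lambda$ is the boundary value of the resolvent kernel. That is, for $f\in\cinf_c(W_\lambda)$ and $F\in\cinf_c(X^\circ)$,
\begin{equation}\label{poisson}
\int_X (E_\zeta f)F\,dg=\int_{W_\lambda}(2\sigma-n)\,\alpha f\cdot\bigl(x^{-\sigma}R_\zeta F\bigr)\big|_{x=0}\,d\bar g_{\bX}.
\end{equation}
\end{enumerate}
\end{theorem}

Nothing is assumed about the level set $\{\alpha^2=4\lambda/n^2\}$. We have expressed uniqueness in (b) through the radiation condition. We also do not require $f$ to vanish at the edge of $W_\lambda$, as is done in \cite[\S7]{B}. The factor $\alpha^2$ in $h_0$ does not appear in \cite{B}, but it is forced by the invariance of $S_\zeta$ under $(\bar g,\lambda)\mapsto(c^2\bar g,c^{-2}\lambda)$.

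The proof in \cite{B} rests on the Mazzeo--Melrose parametrix \cite{MM}, extended to kernels of variable order on the stretched product. Our purpose is to give a proof which needs no information about the resolvent kernel. Apart from textbook analysis, it quotes only Theorem \ref{mazzeo}, on which \cite{B} also relies. The plan is as follows.
\begin{enumerate}
\item One integration by parts (Lemma \ref{energy}) is used twice. Applied to tangential difference quotients, it shows that outgoing solutions have complete expansions (Proposition \ref{regular}). Applied to the resolvent, it gives limiting absorption (Theorem \ref{lap}).
\item The Poisson operator is approximated by a Fourier integral in the boundary variables, whose amplitude is found by solving Bessel's equation (Proposition \ref{param}). The symbol of $S_\zeta$ is read off from the amplitude, and Theorem \ref{main} follows (\S\ref{scatsec}).
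\item With little further work, inverting $S_{n-\zeta}$ recovers the meromorphic continuation of the resolvent, Poisson operator and scattering matrix from \cite[\S5]{B} (Theorem \ref{mero}).
\end{enumerate}
Borthwick also describes the resolvent kernel on blown-up products, in the second assertion of his Theorem 5.1 and, for generic $\lambda$, in his \S8. Those descriptions are not part of Theorem \ref{main}, and they are neither used nor reproved here.

Several of our ingredients are borrowed. The formal solutions of \S\ref{indsec}, the regularized root \eqref{tnu} and the compactness argument in \S\ref{lapsec} are taken from \cite{B}. Lemma \ref{energy} is a more flexible form of the radiation estimate \cite[Proposition 6.3]{B}, whose strategy is credited there to Tayoshi. Radiation estimates for other kinds of ends appear in Kumura \cite{Ku} and Ito--Skibsted \cite{IS}. Difference quotients are Nirenberg's device for boundary regularity. The Fourier integral in \S\ref{parsec} is modeled on the Poisson operators of Boutet de Monvel \cite{BdM}. For related boundary symbols with constant indicial roots see Gannot \cite{Ga} and Usula \cite{U}, and for operators of variable order see Krainer--Mendoza \cite{KM}. Continuation by inverting the scattering matrix comes from the theory of Eisenstein series; see Perry \cite{P}.

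For constant $\alpha$, the pseudodifferential nature of $S_\zeta$ was established by Joshi--S\'a Barreto \cite{JS}. If the metric is moreover even, Vasy's method \cite{V} continues the resolvent without a parametrix. The later work on variable $\alpha$ that we know of, by Marazzi \cite{Mar} and S\'a Barreto--Wang \cite{SW}, builds on the parametrix of \cite{B}.

\section{Indicial roots and boundary expansions}\label{indsec}

On a collar $[0,x_0]\times\bX$, with $x_0<1$, the metric is
$$
g=\frac{dx^2+h}{a^2x^2},\qquad a=|dx|_{\bar g},
$$
where $h=h(x)$ is a smooth family of metrics on $\bX$ with $h(0)=h_0$. Extend $a$ to a positive function on $X$. Fix a cutoff $\chi_0(x)$ equal to $1$ near $0$ and to $0$ near $x_0$. Let $D=x\del_x$, and let $\nabla$ be the gradient for $h$. By a \textit{$0$-operator} we mean a polynomial in $D$ and $x\del_y$ with smooth coefficients.

We work with $w=x^{-n/2}u$ and the operator
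\begin{equation}\label{P}
P=a^{-2}x^{-n/2}(\Delta-\lambda)x^{n/2}=-D^2+\nu^2+x^2\Delta_h+xQ .
\end{equation}
The second expression holds on the collar, with $Q$ a first-order $0$-operator which is affine in $\lambda$. Let $\norm\cdot$ be the norm of $L^2_b=L^2(x^n\,dg)$; on the collar this measure is comparable to $dx\,dy/x$. We call $w$ outgoing when $u$ is, that is, when $(D-\nu)w\in x^\epsilon L^2_b$. For a weight $m$, let $\norm{mw}_k$ be the sum of the norms of $m$ times the derivatives of $w$ of order $\le k$. In the collar these derivatives are taken with $D$ and $x\del_y$.

The operator $P$ is uniformly elliptic with respect to $D$ and $x\del_y$. Summing the interior elliptic estimates over unit balls of $g$ gives
\begin{equation}\label{ell}
\norm{x^\gamma w}_{k+2}\le C\bigl(\norm{x^\gamma Pw}_k+\norm{x^\gamma w}\bigr)
\end{equation}
for any real $\gamma$. The same holds locally in $y$. Green's formula, for $u=x^{n/2}w$ and $u'=x^{n/2}w'$, reads
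\begin{equation}\label{green}
\int_{x>\eta}(u\Delta u'-u'\Delta u)\,dg=\int_{x=\eta}(wDw'-w'Dw)\,a^{1-n}\,dh .
\end{equation}

Let $\mu$ be smooth on an open set $U\subset\bX$. We say that $w\in\calA_\mu$ over $U$ if $w$ is smooth for $x>0$ and
\begin{equation}\label{expand}
w\sim\sum_{0\le l\le k}x^{\mu+k}(\log x)^l\,w_{kl}(y),\qquad w_{kl}\in\cinf(U).
\end{equation}
This means that, for each $N$ and each compact subset of $U$, all sufficiently long partial sums leave a remainder whose derivatives in $D,\del_y$ of order $\le N$ are $O(x^N)$. We call $w_{00}$ the \textit{leading coefficient}, and write $\calA_{\mu|1}$ for the subspace on which it vanishes. If all coefficients vanish, $w$ is \textit{flat}. The operator $D$ preserves $\calA_\mu$, while $x$ and $x\del_y$ raise the index $k$ and so map $\calA_\mu$ into $\calA_{\mu|1}$.

Where $\nu$ is smooth and $2\nu\notin\bbZ$, we put
$$
\calB=\calA_{-\nu}+\calA_\nu,\qquad \calB_1=\calA_{-\nu|1}+\calA_{\nu|1}.
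$$
The two series have no exponent in common, so an element of $\calB$ determines both. All these spaces are topologized by the $C^k$ norms of the coefficients and the best constants in the remainder estimates.

\begin{lemma}\label{formal}
Suppose $\mu=\pm\nu$ is smooth on $U$ and $2\mu\notin\{-1,-2,\dots\}$. Given $f\in\cinf(U)$ and $F\in\calA_{\mu|1}$, there is $w\in\calA_\mu$ with leading coefficient $f$ such that $Pw-F$ is flat. The expansion of $w$ is determined by $f$ and the expansion of $F$, locally in $y$.
\end{lemma}

\begin{proof}
The operator $P-(\nu^2-D^2)$ raises $k$. On the span of $x^{\mu+k}(\log x)^l$, $l\le k$, the operator $\nu^2-D^2$ is triangular with diagonal entries $-k(2\mu+k)$. These vanish only for $k=0$. Solve for the coefficients recursively and apply Borel's lemma.
\end{proof}

The cutoffs in a Borel sum can be chosen independently of any parameters, by making the $k$-th cutoff work on the $k$-th set of a compact exhaustion. Smooth or holomorphic dependence on parameters is therefore preserved.

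\section{Energy estimate}\label{ensec}

We first record a form of Hardy's inequality. If $w$ vanishes near $x=x_0$ and $\re\nu+\delta\ge c>0$, then
\begin{equation}\label{hardy}
\norm{x^\delta w}\le Cc^{-1}\norm{x^\delta(D-\nu)w}.
\end{equation}
Indeed, $w(x)=-\int_x^{x_0}(x/t)^\nu\,[(D-\nu)w](t)\,dt/t$ for each fixed $y$, and Young's inequality applies. In particular, when $\re\nu\ge0$ an outgoing function lies in $x^{-\delta}L^2_b$ for every $\delta>0$.

\begin{lemma}\label{energy}
Let $p,q$ be bounded functions on the collar, smooth for $x>0$, and set
$$
T=-(D+p)(D-q)+x^2\Delta_h .
$$
Let $m(x)>0$ be smooth for $x>0$, and put $b=-Dm/m$. Suppose $w\in H^2_{loc}$ vanishes near $x=x_0$, that $\norm{m(D-q)w}<\infty$, and that on $\supp w$
$$
\re p+b\ge c,\qquad \re q+1-b\ge c
$$
for some $c>0$. Then
\begin{equation}\label{enest}
\norm{m(D-q)w}+\norm{mx\nabla w}\le C\bigl(\norm{mTw}+\norm{mx\,|\nabla q|\,w}+\norm{mxw}_1\bigr),
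\end{equation}
where $C$ depends only on $c$, $\sup|q|$ and the metric.
\end{lemma}

\begin{proof}
Put $v=(D-q)w$ and
$$
e(x)=\frac{m^2}2\int_{\bX}\bigl(|v|^2-|x\nabla w|^2\bigr)\,dh .
$$
We have $Dv=-pv+x^2\Delta_hw-Tw$ and $\nabla v=\nabla Dw-q\nabla w-w\nabla q$. Differentiate $e$ and integrate $\Delta_h$ by parts. The two terms containing $\nabla Dw$ cancel, leaving
\begin{align*}
De={}&-m^2\int\Bigl[(\re p+b)|v|^2+(\re q+1-b)|x\nabla w|^2\Bigr]dh\\
&-m^2\re\int\Bigl[\bar v\,Tw+x^2\langle\nabla w,w\nabla q\rangle\Bigr]dh
+m^2\int O(x)\bigl(|v|^2+|x\nabla w|^2\bigr)dh .
\end{align*}
The last term comes from the dependence of $h$ on $x$.

Let $N_\eta$ be the left side of \eqref{enest} taken over $x>\eta$, and let $A$ be the sum of the three norms on the right. Integrating in $dx/x$ from $\eta$ to $x_0$ and using Cauchy--Schwarz, we get
$$
N_\eta^2\le C\bigl(\max(e(\eta),0)+N_\eta A\bigr).
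$$
Now $e\le\frac12m^2\int|v|^2\,dh$, and this bound is integrable with respect to $dx/x$. It therefore tends to zero along some sequence $\eta\to0$, which proves \eqref{enest}.
\end{proof}

\section{Boundary regularity}\label{regsec}

The next result does the work for which a local parametrix is used in \cite{B}. Dividing by $x^\nu$ turns the radiation condition into a condition of Neumann type, and such a condition survives tangential differentiation.

\begin{proposition}\label{regular}
Let $\re\zeta\ge n/2$ and $\nu(y_0)\ne0$. Suppose that near $(0,y_0)$ the function $Pw$ is flat and $(D-\nu)w\in x^\epsilon L^2_b$, where $\epsilon>0$. Then $w\in\calA_\nu$ near $y_0$. The seminorms of $w$ are bounded, locally uniformly in $\zeta$, in terms of those of $Pw$ and the local norms of $x^{-\epsilon}(D-\nu)w$ and $x^{1/2}w$.
\end{proposition}

\begin{proof}
We may assume $\epsilon\le\frac12$. Let $\beta=\epsilon/2-\re\nu(y_0)$. Choose a small coordinate patch $U\ni y_0$ on which $\nu$ is smooth and $|\re\nu-\re\nu(y_0)|<\epsilon/8$. Then
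\begin{equation}\label{range}
2\re\nu+\beta\ge\epsilon/4\quad\text{on }U,\qquad \beta\le1/4 .
\end{equation}
By \eqref{P}, the function $\phi=x^{-\nu}w$ satisfies
\begin{equation}\label{phieq}
T\phi:=-(D+2\nu)D\phi+x^2\Delta_h\phi=xQ'\phi+\text{flat}.
\end{equation}
Here and below, $Q'$ stands for a polynomial in $\log x$ whose coefficients are first-order $0$-operators.

Let $\calL$ be the set of functions which, near $x=0$ and locally in $U$, lie in $x^{\beta'}L^2_b$ for every $\beta'<\beta$. The hypothesis and \eqref{hardy} give $D\phi\in\calL$ and $x\phi\in\calL$. The operator $T-xQ'$ is uniformly elliptic in $D,x\del_y$, and its coefficients are bounded with all derivatives in $D,\del_y$. So the local form of \eqref{ell} applies to it, and induction on $|J|$ shows:
\begin{equation}\label{free}
\parbox{0.8\textwidth}{if $x\del_y^J\phi\in\calL$ for all $|J|\le i$, then $xA\del_y^J\phi\in\calL$ for all $|J|\le i$ and every $0$-operator $A$.}
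\end{equation}

We claim that for every $j\ge0$,
\begin{equation}\label{induct}
D\del_y^J\phi\in\calL\quad(|J|\le j),\qquad x\del_y^J\phi\in\calL\quad(|J|\le j+1).
\end{equation}
Let $\chi$ be the product of a cutoff in $U$ and a cutoff to small $x$. We use Lemma \ref{energy} with $p=2\nu$, $q=0$ and $m=x^{-\beta'}$, where $\beta'$ is slightly less than $\beta$. This is permitted by \eqref{range}. By \eqref{phieq} and \eqref{free}, the right side of \eqref{enest} is finite for $\chi\phi$. Hence $x\nabla\phi\in\calL$, which is the case $j=0$.

Assume \eqref{induct} for $j$, and let $\psi=\chi\del_y^J\phi$ with $|J|=j$. Differentiating \eqref{phieq}, we see that $T\psi$ and $\del_yT\psi$ are sums of flat terms and terms of the forms
$$
c(y)D\del_y^I\phi\quad(|I|\le j),\qquad xQ'\del_y^I\phi\quad(|I|\le j+1),
$$
with $c$ smooth. All of these lie in $\calL$. Let $\delta_t$ be the difference quotient with step $t$ in one of the variables $y_i$. The commutator $[T,\delta_t]\psi$ is a combination, with bounded coefficients, of translates of $D\psi$, $x^2\del_y\psi$ and $x^2\del_y^2\psi$. These too lie in $\calL$. Thus
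$$
\norm{x^{-\beta'}T\delta_t\psi}+\norm{x^{1-\beta'}\delta_t\psi}_1
$$
stays bounded as $t\to0$. For each $t$ the norm $\norm{x^{-\beta'}D\delta_t\psi}$ is finite. Lemma \ref{energy} therefore bounds $D\delta_t\psi$ and $x\nabla\delta_t\psi$ in $x^{\beta'}L^2_b$, uniformly in $t$. Letting $t\to0$ gives \eqref{induct} for $j+1$.

It remains to integrate in $x$. Let $\calC^\gamma$ be the set of functions all of whose derivatives in $D,\del_y$ are $O(x^{\gamma'})$, locally in $U$, for every $\gamma'<\gamma$. By \eqref{induct}, \eqref{free} and Sobolev embedding, $\phi\in\calC^{\beta-1}$. Suppose that $\phi\in\calC^\gamma$ with $\gamma\ge\beta-1$. Then $H=(D+2\nu)D\phi\in\calC^{\gamma+1}$ by \eqref{phieq}, and
\begin{equation}\label{gain}
D\phi(x,y)=\int_0^1t^{2\nu(y)}H(tx,y)\,\frac{dt}t\in\calC^{\gamma+1}.
\end{equation}
Indeed, by \eqref{range} the integral converges and the two sides differ by some $c(y)x^{-2\nu}\in\calL$, and \eqref{range} also forces $c=0$.

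Integrating \eqref{gain} gives $\phi\in\calC^{\min(\gamma+1,0)}$. After finitely many steps we reach $D\phi\in\calC^1$, so that $\phi-f\in\calC^1$ for some $f\in\cinf(U)$. Subtract from $w$ the function given by Lemma \ref{formal}, with leading coefficient $f$ and $F=0$. The new $\phi$ lies in $\calC^1$ and still satisfies \eqref{phieq}. Each further use of \eqref{gain}, followed by integration from $x=0$, gains a power of $x$. Hence the new $\phi$ is flat.

Any one seminorm of $w$ involves only finitely many of these steps and a finite part of the formal series. Each step is an estimate whose constant is locally uniform in $\zeta$, and this gives the last assertion.
\end{proof}

\section{Limiting absorption}\label{lapsec}

Let $\Sigma$ be the half-plane $\re\zeta\ge n/2$, with the point $n/2$ removed, along with the points of $\re\zeta>n/2$ at which $\lambda$ is an eigenvalue. By Theorem \ref{mazzeo}(a) these eigenvalues are isolated and of finite multiplicity. For $\zeta\in\Sigma$ off the critical line, let $G_\zeta$ be the inverse of $P$ on $L^2_b$. Thus
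$$
R_\zeta=x^{n/2}G_\zeta\,a^{-2}x^{-n/2}.
$$
By complex conjugation we may assume in the proofs that $\im\zeta\ge0$. Then $\nu$ lies in the closed first quadrant.

\begin{proposition}\label{unique}
If $\zeta\in\Sigma$, $Pw=0$ and $w$ is outgoing, then $w=0$.
\end{proposition}

\begin{proof}
If $\re\zeta>n/2$, then $w\in L^2_b$ by \eqref{hardy} with $\delta=0$, and so $w=0$. On the critical line $\lambda$ is real, and \eqref{green} with $w'=\bar w$ gives
$$
\int_{x=\eta}(\im\nu)\,|w|^2a^{1-n}\,dh=-\im\int_{x=\eta}\bar w\,(D-\nu)w\,a^{1-n}\,dh .
$$
The right side is integrable with respect to $d\eta/\eta$, because $w\in x^{-\epsilon}L^2_b$ and $(D-\nu)w\in x^\epsilon L^2_b$. Now $\im\nu\ge0$, with strict inequality on the nonempty set $W_\lambda$. Hence $w$ is locally in $L^2_b$ over $W_\lambda$.

By Proposition \ref{regular}, $w\in\calA_\nu$ over $W_\lambda$. Since $|x^\nu|=1$ there, the leading coefficient must vanish. By Lemma \ref{formal}, $w$ is flat over $W_\lambda$, and Theorem \ref{mazzeo}(b) applies.
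\end{proof}

To deal with the zeros of $\nu$ we use Borthwick's regularization
\begin{equation}\label{tnu}
\tnu=\sqrt{\nu^2+ix},
\end{equation}
with the root taken in the first quadrant. Since $\im\nu^2\ge0$, we have $|\tnu|^2\ge x$ and $\re\tnu\ge\re\nu$. Every derivative of $\nu^2+ix$ of positive order in $D,x\del_y$ is $O(x)$. Consequently
\begin{equation}\label{tnuest}
\tnu-\nu=O(x^{1/2}),\qquad D^i(x\del_y)^J\tnu=O(x^{1/2})\quad(i+|J|\ge1),
\end{equation}
uniformly for bounded $\zeta$.

\begin{proposition}\label{apriori}
Fix $0<\beta<\frac12$ and $\delta>0$. Suppose $\re\zeta>n/2$, $w\in L^2_b$ and $Pw\in x^\beta L^2_b$. Then
\begin{equation}\label{apest}
\norm{x^\delta w}_2+\norm{x^{-\beta}(D-\nu)\chi_0w}\le C\bigl(\norm{x^{-\beta}Pw}+\norm{x^{1/2-\beta}w}\bigr),
\end{equation}
with $C$ uniform for bounded $\zeta$.
\end{proposition}

\begin{proof}
Take $p=q=\tnu$ in Lemma \ref{energy}, so that $T-P=ix+(D\tnu)-xQ$. For any weight $m\le x^{-\beta}$, \eqref{tnuest} and \eqref{ell} bound the right side of \eqref{enest} for $\chi_0w$ by the right side of \eqref{apest}.

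First use the bounded weights $m=(x+\eta)^{-\beta}$. Here $0\le b\le\beta$, so the lemma applies with $c=\min(\frac12,\inf\re\nu)>0$. Letting $\eta\to0$ shows that $\norm{x^{-\beta}(D-\tnu)\chi_0w}$ is finite.

We may therefore use $m=x^{-\beta}$. Now the lemma applies with $c=\beta$, which does not depend on $\zeta$. This and \eqref{tnuest} bound the second term in \eqref{apest}. The first is then bounded by \eqref{hardy} and \eqref{ell}.
\end{proof}

\begin{theorem}\label{lap}
Fix $0<\beta<\frac12$ and $\delta>0$. The family $G_\zeta:x^\beta L^2_b\to x^{-\delta}L^2_b$ has a strongly continuous extension to $\Sigma$. For $\zeta\in\Sigma$, $G_\zeta F$ is the only outgoing solution of $Pw=F$. It satisfies \eqref{apest} without the last term, locally uniformly on $\Sigma$.
\end{theorem}

\begin{proof}
We may assume $\delta<\frac12-\beta$. Let $\zeta_j\to\zeta\in\Sigma$ with $\re\zeta_j>n/2$. Suppose that $F_j\to F$ in $x^\beta L^2_b$, and that $w_j=G_{\zeta_j}F_j$ is bounded in $x^{\beta-1/2}L^2_b$. By \eqref{apest}, used with $\delta/2$, and Rellich's lemma, a subsequence of $w_j$ converges in $x^{-\delta}L^2_b$. By \eqref{apest} again, the limit is an outgoing solution of $Pw=F$.

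If the last term in \eqref{apest} could not be dropped near $\zeta$, there would be such a sequence with $F=0$ and $\norm{x^{1/2-\beta}w_j}=1$. Its limit would contradict Proposition \ref{unique}. So the term can be dropped.

Now take $F_j=F$. Every subsequence of $G_{\zeta_j}F$ has a subsequence converging to an outgoing solution. That solution is unique, so the whole sequence converges. This defines the continuous extension, and the estimate passes to the limit.
\end{proof}

Together with Proposition \ref{regular}, this proves Theorem \ref{main}(a). It also shows that the map
$$
B_\zeta:\dot\cinf(X)\to\cinf(\{\nu\ne0\}),\qquad B_\zeta F=\bigl(x^{-\nu}G_\zeta F\bigr)\big|_{x=0},
$$
is continuous. The following supplement is needed only in \S\ref{merosec}.

\begin{corollary}\label{holo}
Near a point of $\Sigma$ at which $\nu$ has no zeros, $B_\zeta$ is locally equicontinuous and strongly continuous in $\zeta$. For $\re\zeta>n/2$ it is meromorphic, with finite-rank polar parts.
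\end{corollary}

\begin{proof}
By the uniform bounds in Proposition \ref{regular} and Theorem \ref{lap}, $x^{-\nu}G_\zeta F$ tends to $B_\zeta F$ in $\cinf(\bX)$ as $x\to0$, locally uniformly in $\zeta$. So $B_\zeta$ inherits continuity and holomorphy from $G_\zeta$. Suppose $\zeta_1$ corresponds to an eigenvalue. Then $(\zeta-\zeta_1)G_\zeta$ is holomorphic on $L^2_b$ near $\zeta_1$, and has finite rank at $\zeta_1$. The same argument applies to it, with Proposition \ref{apriori} in place of Theorem \ref{lap}.
\end{proof}

\section{Poisson parametrix}\label{parsec}

In this section $\Omega\subset\bX$ is open, and $\nu$ is any smooth square root of $\frac{n^2}4-\lambda/\alpha^2$ on $\Omega$ with $2\nu\notin\bbZ$. No sign condition is placed on $\re\nu$. The pseudodifferential operators that arise have local symbols
\begin{equation}\label{class}
s(y,\xi)\sim\sum_{0\le l\le j}|\xi|^{2\nu(y)-j}(\log|\xi|)^l\,s_{jl}(y,\xi/|\xi|),
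\end{equation}
and the principal symbol is the term $j=0$. Such symbols belong to the usual class $S^m_{1,0}$ for $m>2\sup\re\nu$.

\begin{proposition}\label{param}
For $\chi\in\cinf_c(\Omega)$ there is a linear map $M:\cinf(\bX)\to\calB$ with the following properties.
\begin{enumerate}
\item $Mf$ is supported in $[0,x_0)\times\supp\chi$, and its leading terms are $x^{-\nu}\chi f$ and $x^\nu S^0f$.
\item $S^0$ is a pseudodifferential operator of the type \eqref{class}, whose principal symbol is $\chi$ times \eqref{symbol}.
\item The kernel of $Z=PM$ is smooth on $X\times\bX$ and flat at $x=0$.
\end{enumerate}
If $\nu$ depends holomorphically on $\zeta$, then so do $M$, $S^0$ and $Z$.
\end{proposition}

\begin{proof}
By a partition of unity, we may suppose $\chi$ is supported in a coordinate patch. Put $\rho=|\xi|$, $\omega=\xi/\rho$ and $r=x\rho$, so that $D=r\del_r$. Conjugating $P$ by $e^{iy\cdot\xi}$ replaces $x\del_y$ by $x\del_y+ir\omega$. Thus
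$$
e^{-iy\cdot\xi}Pe^{iy\cdot\xi}=N+P_1,\qquad N=-D^2+\nu^2+\theta^2r^2,\qquad\theta=|\omega|_{h_0(y)} .
$$
Here $P_1$ is a finite sum of operators
\begin{equation}\label{P1}
c(x,y,\omega)\,r^{i}x^d(x\del_y)^JD^{i'},\qquad d+|J|\ge1 .
\end{equation}
The coefficients $c$ are smooth, and we extend them beyond $x_0$ with compact support in $x$.

Let $\calS$ be the space of functions of $(r,y,\omega)$, supported in $y\in\supp\chi$, which are of class $\calB$ at $r=0$ (with $\omega$ as a parameter) and decrease rapidly with all derivatives as $r\to\infty$. Let $\calS_1$ be the subspace corresponding to $\calB_1$. Note that $N$ maps $\calS$ into $\calS_1$.

\smallskip
\textit{Step 1: the model equation.} The modified Bessel functions $I_\nu(\theta r)$ and $K_\nu(\theta r)$ are annihilated by $N$. We set
$$
k_{00}=\chi\,\frac{2(\theta/2)^\nu}{\Gamma(\nu)}K_\nu(\theta r)\in\calS .
$$
The power series for $K_\nu$ shows that the leading terms of $k_{00}$ are
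\begin{equation}\label{lead}
\chi\,r^{-\nu}\qquad\text{and}\qquad\chi\,\frac{\Gamma(-\nu)}{\Gamma(\nu)}\Bigl(\frac\theta2\Bigr)^{2\nu}r^\nu .
\end{equation}

We claim that for $F\in\calS_1$ the equation $N\kappa=F$ has a solution $\kappa\in\calS$ whose coefficient of $r^{-\nu}$ is zero. The proof of Lemma \ref{formal} applies to $N$, and reduces us to the case where $F$ is flat at $r=0$. In that case take
$$
\kappa(r)=K_\nu(\theta r)\int_0^rI_\nu(\theta t)F(t)\,\frac{dt}t+I_\nu(\theta r)\int_r^\infty K_\nu(\theta t)F(t)\,\frac{dt}t .
$$
This is a solution because $z(I_\nu'K_\nu-I_\nu K_\nu')=1$. At $r=0$ it equals $I_\nu(\theta r)$ times a smooth function of $(y,\omega)$, plus a flat term. For $r\ge1$ the integral kernel and its derivatives in $(y,\omega)$ are bounded by $e^{-\theta|r-t|}$ times powers of $r$, $t$ and $1/t$. So $\kappa$ and its derivatives in $(y,\omega)$ decrease rapidly, and the equation then handles derivatives in $r$.

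\smallskip
\textit{Step 2: the amplitude.} Let $\kappa\in\calS$. Substitute $x=r/\rho$ in \eqref{P1} and expand $c$ in a Taylor series in $x$. Each $\del_y$ is accompanied by a factor $r/\rho$, and produces at most one factor $\log\rho$ when it falls on $\rho^\nu$. It follows that
$$
P_1\bigl(\rho^{\nu-j}(\log\rho)^l\kappa\bigr)\sim\sum_{i\ge1}\ \sum_{l'\le l+i}\rho^{\nu-j-i}(\log\rho)^{l'}F_{il'},\qquad F_{il'}\in\calS_1,
$$
as $\rho\to\infty$, with remainders measured in the seminorms of $\calS_1$. The operator $N$ commutes with functions of $(y,\rho)$. By Step 1 we may therefore choose $k_{jl}\in\calS$ recursively, for $j\ge1$ and $l\le j$, each with zero coefficient of $r^{-\nu}$, so that $N+P_1$ annihilates the formal series $\sum\rho^{\nu-j}(\log\rho)^lk_{jl}$.

Let $\psi(\rho)$ be $0$ near $\rho=0$ and $1$ for large $\rho$. Form the asymptotic sum
$$
k=(1-\psi(\rho))\,\chi\,x^{-\nu}+\sum_{j\ge0}\psi(\epsilon_j\rho)\sum_{l\le j}\rho^{\nu-j}(\log\rho)^l\,k_{jl}(r,y,\omega),
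$$
where $\epsilon_0=1$ and $\epsilon_j\to0$ sufficiently fast. For large $\rho$, $k$ is polynomially bounded in $\calS$ and $(N+P_1)k=O(\rho^{-\infty})$ in $\calS_1$.

Now return to the variable $x\le x_0$. The substitution $r=\rho x$ turns $r^{\pm\nu+i}(\log r)^l$ into $\rho^{\pm\nu+i}x^{\pm\nu+i}(\log x+\log\rho)^l$, and costs only a power of $\rho$ in each remainder estimate. So it maps $\calS$ to $\calB$ and $\calS_1$ to $\calB_1$, with polynomial growth in $\rho$ of each seminorm. We conclude the following.
\begin{itemize}
\item $k$ is polynomially bounded in $\xi$ with values in $\calB$. Its leading terms are $\chi x^{-\nu}$ and $s(y,\xi)x^\nu$, where $s$ has the form \eqref{class}. By \eqref{lead}, the principal part of $s$ is $\chi$ times \eqref{symbol}.
\item $(N+P_1)(\chi_0k)$ decreases rapidly in $\xi$ with values in $\calB_1$. The commutator with $\chi_0$ is harmless, since $r\ge c\rho$ on its support.
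\end{itemize}

\smallskip
\textit{Step 3: the operator.} Choose $\chi_1$ supported in the patch and equal to $1$ on $\supp\chi$, and define
$$
M_0f=(2\pi)^{-n}\chi_0(x)\int e^{iy\cdot\xi}\,k(x,y,\xi)\,\widehat{\chi_1f}(\xi)\,d\xi .
$$
By the first conclusion of Step 2, $M_0$ has properties (1) and (2), with $S^0$ the operator of symbol $s$ applied to $\chi_1f$. By the second, the kernel of $PM_0$ is a smooth function of $y'$ with values in $\calB_1$. Apply Lemma \ref{formal} to each of its two series, with $f=0$ and with $y'$ as a parameter. This gives an operator $M_1$ whose kernel is also smooth in $y'$ with values in $\calB_1$, and such that $P(M_0-M_1)$ has a flat kernel. Then $M=M_0-M_1$ has all three properties.

Every step is holomorphic in $\zeta$, provided the cutoffs are chosen as described after Lemma \ref{formal}.
\end{proof}

\section{Scattering matrix}\label{scatsec}

We can now finish the proof of Theorem \ref{main}. Let $\re\zeta=n/2$ and $\im\zeta>0$; the other half of the line follows by conjugation.

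\begin{proof}[Proof of Theorem \ref{main}(b)]
Uniqueness follows from Proposition \ref{unique}. For existence, let $\mu$ be the complex conjugate of $\tnu$, and set $w_1=\chi_0x^\mu f$. We have $\re\mu\ge0$, $\mu^2=\nu^2-ix$ and $\mu=\bar\nu+O(x^{1/2})$. Moreover, $\bar\nu=-\nu$ on $W_\lambda$ and $\bar\nu=\nu$ elsewhere. Thus \eqref{tnuest} gives, as $x\to0$,
$$
Pw_1=O(x^{1/2}|\log x|),\qquad (D-\nu)\bigl(w_1-1_{W_\lambda}x^{-\nu}f\bigr)=O(x^{1/2}|\log x|).
$$
By Theorem \ref{lap}, the function $w=w_1-G_\zeta Pw_1$ solves $Pw=0$, and $w-1_{W_\lambda}x^{-\nu}f$ is outgoing. We set $E_\zeta f=x^{n/2}w$.

Near a point where $\nu>0$, Proposition \ref{regular} applies to $w$ itself. Over $W_\lambda$, Lemma \ref{formal} provides $w_f\in\calA_{-\nu}$ with leading coefficient $f$ and $Pw_f$ flat. Proposition \ref{regular} then applies to $w-w_f$. This gives the stated expansions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
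Apply Proposition \ref{param} with $\Omega=W_\lambda$ and any $\chi\in\cinf_c(W_\lambda)$. Since $\re\nu=0$ on $\supp\chi$, the function $Mf-x^{-\nu}\chi f$ is outgoing. By uniqueness,
\begin{equation}\label{exact}
x^{-n/2}E_\zeta\chi=M-G_\zeta Z,\qquad S_\zeta\chi=S^0-B_\zeta Z .
\end{equation}
The kernel of $Z$ is a smooth function of $y'$ with values in $\dot\cinf(X)$, and $B_\zeta$ is continuous on that space. So $B_\zeta Z$ has a smooth kernel on $W_\lambda\times\bX$. Since $\chi$ was arbitrary, $S_\zeta$ is pseudodifferential on $W_\lambda$, with a complete expansion \eqref{class} and principal symbol \eqref{symbol}.

To prove \eqref{poisson}, apply \eqref{green} to $u=E_\zeta f$ and $u'=R_\zeta F$. For small $\eta$ the left side is $\int uF\,dg$. On the right,
$$
wDw'-w'Dw=w\,(D-\nu)w'-w'(D-\nu)w=2\nu f\,x^{-\nu}w'+\varrho .
$$
Here $\varrho\in L^1(dx\,dy/x)$, by the radiation conditions and \eqref{hardy}. Let $\eta\to0$ along a sequence for which $\int_{x=\eta}|\varrho|\,dh\to0$. Since $\alpha^{1-n}dh_0=\alpha\,d\bar g_{\bX}$, the limit is \eqref{poisson}.
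\end{proof}

\section{Meromorphic continuation}\label{merosec}

Let $\Gamma_0$ be the segment of the critical line on which $\lambda\le\alpha_1^2n^2/4$. The root $\nu$ extends holomorphically to $\bbC\setminus\Gamma_0$, with $\nu(n-\zeta)=-\nu(\zeta)$. The set excluded in \cite{B} is
$$
\Gamma=\Gamma_0\cup\{\zeta\notin\Gamma_0:\ 2\nu(y)\in\{-1,-2,\dots\}\text{ for some }y\in\bX\}.
$$
Its second part lies on the real half-line $\zeta<n/2$. Let $\Theta$ be the complement of $\Gamma\cup(n-\Gamma)$. This is the set of $\zeta\notin\Gamma_0$ for which $2\nu\notin\bbZ$ on all of $\bX$, so that the two boundary series can be told apart. In the half-plane $\re\zeta\le n/2$ it coincides with $\bbC\setminus\Gamma$. Throughout this section, meromorphic families are understood to have finite-rank polar parts.

Proposition \ref{param} with $\chi=1$ gives families $M_\zeta,S^0_\zeta,Z_\zeta$ which are holomorphic on $\Theta$. For $\zeta\in\Theta$ with $\re\zeta\ge n/2$, define
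\begin{equation}\label{ES}
\hat E_\zeta=x^{-n/2}E_\zeta=M_\zeta-G_\zeta Z_\zeta,\qquad S_\zeta=S^0_\zeta-B_\zeta Z_\zeta .
\end{equation}
On the critical line this agrees with \eqref{exact}. Away from poles, $\hat E_\zeta f$ is a solution of $Pw=0$ in $\calB$ with leading terms $x^{-\nu}f$ and $x^\nu S_\zeta f$. By Corollary \ref{holo}, both families are meromorphic for $\re\zeta>n/2$ and continuous up to the line.

We will use the analytic Fredholm theorem \cite[Appendix C]{DZ} in the following form. If $K_\zeta$ is a meromorphic family of compact operators on a connected open set, and $I+K_\zeta$ is invertible at one point, then $(I+K_\zeta)^{-1}$ is meromorphic.

\begin{lemma}\label{invert}
For $\zeta\in\Theta$ with $\re\zeta<n/2$, the family $S_{n-\zeta}$ has a meromorphic inverse on $\cinf(\bX)$. This inverse is continuous up to the critical line.
\end{lemma}

\begin{proof}
Let $\zeta_0\in\Theta$ lie on the line. Then $W_\lambda=\bX$, and uniqueness gives $E_{\zeta_0}=E_{n-\zeta_0}S_{\zeta_0}$. Hence $S_{\zeta_0}$ and $S_{n-\zeta_0}$ are inverses. Put
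$$
A_\zeta=S^0_\zeta+(S_{\zeta_0}-S^0_{\zeta_0}),
$$
which differs from $S^0_\zeta$ by a fixed smoothing operator. The principal symbols of $A_\zeta$ and $S_{n-\zeta}$ are reciprocal. Consider the composition formula for $S^m_{1,0}$ symbols \cite[\S18.1]{H}. In each of its terms the powers $|\xi|^{\pm2\nu(y)}$ cancel, and every term after the leading one gains a factor $|\xi|^{-1}$, up to logarithms. So both $S_{n-\zeta}A_\zeta$ and $A_\zeta S_{n-\zeta}$ have the form $I+K_\zeta$, where $K_\zeta$ has order $-\frac12$ and $K_{\zeta_0}=0$.

On each Sobolev space, $I+K_\zeta$ thus has an inverse which is continuous near $\zeta_0$ and meromorphic on the adjacent component of $\Theta\cap\{\re\zeta<n/2\}$. The points of invertibility do not depend on the Sobolev space, because $I+K_\zeta$ has index zero and its null space consists of smooth functions. Hence $S_{n-\zeta}$ has a right inverse and a left inverse on $\cinf(\bX)$. They coincide, and so do not depend on $\zeta_0$. Finally, every component contains a quadrant and is therefore adjacent to some $\zeta_0$.
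\end{proof}

\begin{theorem}\label{mero}
The resolvent $R_\zeta:\dot\cinf(X)\to\cinf(X^\circ)$ continues meromorphically to $\bbC\setminus\Gamma$, and away from its poles it takes values in $\calA_\sigma$. The Poisson operator and the scattering matrix continue meromorphically to $\Theta$, and $S_\zeta$ is pseudodifferential with principal symbol \eqref{symbol}.
\end{theorem}

\begin{proof}
For $\re\zeta\ge n/2$, the range of $R_\zeta$ was identified in \S\ref{lapsec}. For $\zeta\in\Theta$ with $\re\zeta\le n/2$, define
$$
G_\zeta=G_{n-\zeta}-\hat E_{n-\zeta}S_{n-\zeta}^{-1}B_{n-\zeta},\qquad B_\zeta=-S_{n-\zeta}^{-1}B_{n-\zeta}.
$$
These families are meromorphic for $\re\zeta<n/2$ and continuous up to the line, by Lemma \ref{invert}. The operator $P$ is the same at $\zeta$ and $n-\zeta$. So for $F\in\dot\cinf(X)$, the function $G_\zeta F\in\calB$ solves $Pw=F$. Its coefficient of $x^{-\nu}$ is
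$$
B_{n-\zeta}F-S_{n-\zeta}S_{n-\zeta}^{-1}B_{n-\zeta}F=0 .
$$
By Lemma \ref{formal} the whole series belonging to $x^{-\nu}$ vanishes. Hence $G_\zeta F\in\calA_\nu$, and its leading coefficient is $B_\zeta F$.

On the critical line this solution is outgoing. By Proposition \ref{unique}, the new definitions of $G_\zeta$ and $B_\zeta$ agree there with the old ones. Morera's theorem shows that both families are holomorphic across the line, outside $\Gamma_0$. This continues $R_\zeta$. Formula \eqref{ES} then continues $E_\zeta$ and $S_\zeta$ to $\Theta$, and exhibits $S_\zeta-S^0_\zeta$ as a smoothing operator.
\end{proof}

\end{document}
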